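# The Density of States of Tribonacci Chains Has Dimension Zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hopping and on-site Tribonacci chains were introduced as three-letter relatives of the Fibonacci chain, and finite-size numerics suggested that their spectra are multifractal in the same way. We prove that the infinite chains behave differently. For every non-constant choice of the hoppings or on-site energies, however weak the modulation, the density of states is carried by a set of Hausdorff dimension zero. The multifractal dimensions $D_q$ of the spectrum vanish for all $q>1$, the transfer matrices exceed every power-law bound at almost every energy, and the averaged return probability decays more slowly than any power of time. The proof uses an exact renormalization, in which the conserved quantity of the Fibonacci trace map is replaced by a subharmonic function of the energy.

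**Keywords:** Quasicrystal; Tribonacci; Density of States; Trace Map; Harmonic Measure

## I. Introduction

Much of what is known about electrons in one-dimensional quasicrystals comes from the Fibonacci chain. Its renormalization is a polynomial map with a conserved quantity [1,2]. Its transfer matrices obey power-law bounds on the spectrum [3], and its density of states has positive dimension at every coupling [4]. Positive dimension persists for other invertible substitutions on two letters [5].

Krebbekx, Moustaj, Dajani and Morais Smith [6] introduced the hopping and on-site Tribonacci chains (HTC and OTC). They developed a perturbative renormalization for strong modulation and observed that most of its branches flow to infinite modulation. From approximants with a few thousand sites they also computed multifractal dimensions that resemble those of the Fibonacci chain. The density of states has since been computed for much longer chains [7]. Rigorously, the spectrum is a Cantor set of Lebesgue measure zero [8,9], and the on-site model has no eigenvalues for generic sequences in the hull [10]. These works do not determine the dimension of the density of states.

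In this paper, we show that this dimension is zero for both chains and all non-constant parameters. We also show that the spectral dimensions $D_q$ studied in Ref. [6] are exactly zero for $q>1$. Positive values in this range are therefore finite-size effects. The flow found in Ref. [6] suggested the result, but our proof does not use perturbation theory.

Several ingredients have precedents. Trace maps for larger alphabets are classical [11], and our escape criterion is modeled on Sütő's [2]. Relating the dimension of harmonic measure to critical behavior outside its support is familiar from polynomial dynamics [12]. One step of Appendix D is in the spirit of Kotani theory [13]. The function $U$ of Section III and the lower bound on its Laplacian are, to our knowledge, new.

Section II defines the chains and lists the published facts that we use. Section III constructs $U$, and Section IV shows that its Laplacian is bounded below at many scales. The main theorem is stated and proved in Section V, and Section VI concludes. The longer proofs are in the appendices.

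## II. The Model

### A. The Tribonacci Word

The substitution $0\mapsto01$, $1\mapsto02$, $2\mapsto0$ generates the words
$$W_0=0,\quad W_1=01,\quad W_2=0102,\quad W_{n+1}=W_nW_{n-1}W_{n-2}.$$
Their lengths are $T_n=c_*\beta^n+O(1)$, where $\beta\approx1.839$ solves $\beta^3=\beta^2+\beta+1$. The other two roots have modulus less than one.

The hull $X$ consists of the two-sided sequences whose factors occur in some $W_n$. It is uniquely ergodic and linearly recurrent: each factor of length $\ell$ occurs in every factor of length $C\ell$ [10]. Throughout, $C$ and $c$ denote positive constants that may depend on the parameters of the chain.

**Lemma 1.** *Suppose $|\xi_{n+1}-\xi_n-\xi_{n-1}-\xi_{n-2}|\le\rho$ for $n\ge m$, and let $\xi^*=\max(|\xi_m|,|\xi_{m-1}|,|\xi_{m-2}|)$. Then $\Lambda=\lim\beta^{-n}\xi_n$ exists, and $|\xi_n-\beta^n\Lambda|\le C(\rho+\xi^*)$ for $n\ge m-2$. If the three initial terms are nonnegative, then $\xi^*\le C(\beta^m\Lambda+\rho)$.*

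*Proof.* The combination $\pi_n=\xi_n+(\beta-1)\xi_{n-1}+\beta^{-1}\xi_{n-2}$ has positive coefficients and satisfies $|\pi_{n+1}-\beta\pi_n|\le\rho$. It therefore stays within $C\rho$ of a multiple of $\beta^n$. The two remaining eigencomponents of the recursion are contracted. ∎

### B. Tribonacci Tight-Binding Models

For $w\in X$, let
$$(H_w\psi)(n)=t_{w_n}\psi(n+1)+t_{w_{n-1}}\psi(n-1)+V_{w_n}\psi(n).$$
In the **HTC**, $V_0=V_1=V_2=0$ and the hoppings $t_0,t_1,t_2>0$ are not all equal. In the **OTC**, $t_0=t_1=t_2=1$ and the real energies $V_0,V_1,V_2$ are not all equal. Up to a gauge and a choice of units, these include all the modulated chains of Ref. [6] with nonzero hoppings.

The vector $(\psi(n),t_{w_{n-1}}\psi(n-1))$ is propagated by
$$A_k(z)=\frac1{t_k}\begin{pmatrix}z-V_k&-1\\t_k^2&0\end{pmatrix},\qquad A(v_1\cdots v_\ell)=A_{v_\ell}\cdots A_{v_1}.$$
Direct multiplication gives two properties.

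First, letters with different parameters have non-commuting matrices at every $z\in\mathbb C$.

Second, $JA_kJ=A_k^{-1}$, where
$$J=\begin{pmatrix}1&0\\z&-1\end{pmatrix}\ \text{(HTC)},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}\ \text{(OTC)}.$$
Hence $JA(v)$ is an involution of determinant $-1$ whenever $v$ is a palindrome.

### C. The Density of States

Let $\Sigma$ be the common spectrum of the $H_w$, and let $L$ be the Lyapunov exponent. The density of states $\mu$ is the limiting eigenvalue distribution of long pieces of the chain. It is also the average over $X$ of the spectral measure $\mu_w$ of site $0$.

Put $\Omega=\mathbb C\setminus\Sigma$ and $d(z)=\operatorname{dist}(z,\Sigma)$. Write $\omega(z,\cdot)$ for harmonic measure in $\Omega$, $B(z,r)$ for an open disk, and $\mathbb H$ for the upper half-plane. We use three published facts.

- **(F1)** $\Sigma$ has Lebesgue measure zero and equals the zero set of $L$ [8,9].
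- **(F2)** $L(z)=\int\log|z-E'|\,d\mu(E')-\langle\log t\rangle$. With (F1), this makes $L$ the Green function of $\Omega$ with pole at infinity. Moreover $\mu=\omega(\infty,\cdot)$, and $\mu$ has no atoms [14].
- **(F3)** For each $E\in\Sigma$, some $H_w$ has a bounded nonzero solution at energy $E$ [15].

For $z=x+iy$, define the smoothed mass
$$P(z)=y\,\partial_yL(z)=\int\frac{y^2\,d\mu(E')}{|z-E'|^2}.$$
It increases with $|y|$, while $P/y^2$ decreases. Also $P(E+ir)\to0$ uniformly in $E$ as $r\to0$. The definition and Harnack's inequality give
$$\tfrac12\mu(B(E,r))\le P(E+ir)\le L(E+ir).\tag{1}$$

For the trace $f$ of a transfer matrix, write $f=\lambda+\lambda^{-1}$ with $|\lambda|\ge1$, and put $g_f=\log|\lambda|$. This is the Lyapunov exponent per period of a periodic chain. Each function $u=L$ or $u=g_f$ is nonnegative, subharmonic, even in $y$, increasing in $|y|$, and harmonic off the real axis. By Harnack's inequality, $u(E+iy)/y$ decreases for $y>0$, and
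$$u(z)\le3\max(1,|z-E|/r)\,u(E+ir)\qquad(z\in\mathbb C,\ E\in\mathbb R).\tag{2}$$

## III. Exact Renormalization of the Tribonacci Chain

### A. The Renormalization Scheme

Let $M_n=A(W_n)$, $R_0=J$ and $R_{n+1}=R_nM_n$. Then $R_0,\dots,R_3$ are the involutions attached to the empty word and the palindromes $0$, $010$, $0102010$. Define
$$a_n=\operatorname{tr}M_n,\qquad b_n=\operatorname{tr}(M_{n-2}M_{n-1}),\qquad e_n=\operatorname{tr}(R_{n-2}R_{n-1}R_n).$$
For $n\ge3$ we have $M_n=M_{n-3}M_{n-2}M_{n-1}=R_{n-3}^{-1}R_n$. By induction, every $R_n$ is a traceless involution and
$$R_{n+1}=R_nR_{n-3}R_n=a_nR_n-R_{n-3}.$$

The traces of $R_n$ against $R_{n-1},R_{n-2},R_{n-3}$ are $a_{n-1},b_n,a_n$. Also, $\operatorname{tr}(ABC)$ is an alternating form on traceless $2\times2$ matrices. Substituting the recursion for $R_{n+1}$ therefore gives
$$a_{n+1}=a_nb_n-a_{n-3},\qquad b_{n+1}=a_na_{n-1}-b_{n-1},\qquad e_{n+3}=a_ne_n-e_{n-1}.\tag{3}$$

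The same substitution shows that $e_{n-1},e_n,e_{n+1},e_{n+2}$ are, up to sign, the four triple products of $R_{n-3},\dots,R_n$. Cramer's rule reads
$$e_nR_{n-3}+e_{n+1}R_{n-2}+e_{n+2}R_{n-1}=e_{n-1}R_n.$$
Taking the trace against $R_n$ yields
$$a_ne_n+b_ne_{n+1}+a_{n-1}e_{n+2}=2e_{n-1}.\tag{4}$$
The Gram determinant of $R_{n-2},R_{n-1},R_n$ gives
$$e_n^2=a_{n-1}^2+a_{n-2}^2+b_n^2-a_{n-1}a_{n-2}b_n-4.\tag{5}$$
For the Fibonacci chain the corresponding expression is the conserved quantity. Here it depends on $n$.

Put $\mathbf e_n=(e_{n-1},e_n,e_{n+1},e_{n+2})$, with the maximum norm. By (3),
$$\big|\log\|\mathbf e_{n+1}\|-\log\|\mathbf e_n\|\big|\le\log(1+|a_n|).\tag{6}$$
This vector never vanishes. If $\mathbf e_3(z)=0$, then $R_0,\dots,R_3$ lie in a plane containing $J$. The matrices $JR_k$ then commute, and so do $A_0,A_1,A_2$, which is impossible.

The Pisot property controls the zeros of the traces. Let $S(z)=\int(z-E')^{-1}d\mu(E')$, so that $|yS|\ge P$.

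**Lemma 2.** *Let $f$ be $a_n$ or $b_n$, and let $T$ be its degree. The zeros of $f$ are real, and on $\mathbb H$,*
$$|f'/f-TS|\le C/y,\qquad\big|\log|f|-TL\big|\le C\log(2+1/y).$$
*The function $g_f-TL$ has a harmonic conjugate bounded by $C$.*

### B. Escaping Energies

Fix a large absolute constant $K$. We say that an orbit of (3) *escapes at level $m$* if
$$K\le|a_{m-1}|,\qquad2|a_{m-1}|\le|b_m|\le|a_m|,\qquad|a_{m-2}|,|a_{m-3}|,|b_{m-1}|\le|a_m|.\tag{7}$$
Along such an orbit we follow the quantity
$$\Psi_n=e_n^2\,a_{n-3}/a_{n-1}.$$

**Lemma 3.** *Let complex sequences satisfy (3) and (4) and escape at level $m$.*

*(a) The inequalities (7) hold strictly at all later levels. There is a rate $\Lambda\ge\beta^{-m}$ such that $\log|a_n|=\beta^n\Lambda+O(\beta^m\Lambda)$ for $n\ge m-1$.*

*(b) For $j\in\mathbb Z/3$, the limits $\Psi^{(j)}=\lim_{n\equiv j}\Psi_n$ exist, with error at most $C2^{m-n}\|\Psi\|$ for $n\ge m+3$. The Euclidean norm $\|\Psi\|$ of the three limits is comparable to $\max_{m+3\le n\le m+5}|\Psi_n|$. At least two limits are nonzero, unless all $e_n$ vanish.*

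*(c) Suppose $\Psi^{(j)}\Psi^{(j+2)}\ne0$, and let $n\to\infty$ with $n\equiv j$. Then $s_n=e_{n+2}/(b_{n-1}e_n)$ tends to a square root $s$ of $\Psi^{(j+2)}/\Psi^{(j)}$. If $b_{n-1}=\lambda_n+\lambda_n^{-1}$ with $|\lambda_n|>1$, then*
$$e_{n+2}=s\lambda_ne_n\big(1+o(|\lambda_n|^{-2})\big).\tag{8}$$

**Lemma 4.** *There is $C_0$ such that a non-real energy $z$ escapes at level $m$ whenever $T_mP(z)\ge C_0$. Every point of $\Omega$ has a neighborhood that escapes at a common level, with rate $\Lambda=c_*L$.*

Lemmas 2–4 are proved in Appendix A.

### C. A Subharmonic Function

By Lemmas 3 and 4, the $\Psi^{(j)}$ are holomorphic on $\Omega$ and have no common zero. Thus
$$U=\log\|\Psi\|$$
is smooth and subharmonic on $\Omega$. Let $\nu=\Delta U/2\pi$ be its Riesz measure.

For non-real $z$, take the least $m$ with $T_mP(z)\ge C_0$. Lemma 3 and (5) give $U(z)\le CT_mL(z)\le CL(z)/P(z)$. With (2) and the integral formula for $P$, this implies
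$$U(z)\le C\,\frac{r^2}{y^2}\,\frac{L(E+ir)}{P(E+ir)}\qquad(|z-E|\le2r,\ E\in\mathbb R).\tag{9}$$

The following bounds hold at all energies. They are proved in Appendix B.

**Lemma 5.** *(a) For $E\in\Sigma$ and $r\le1/2$, we have $L(E+ir)\le C\log(1/r)\,P(E+ir)$.*

*(b) If $d(z)=\delta$ is small, then $U(z)\le C\log(1/\delta)$.*

*(c) There is $c_0>0$ such that $\omega\big(z,\Sigma\cap B(z,2\delta^{1/4})\big)\ge c_0$ whenever $d(z)=\delta$ is small.*

## IV. Curvature at Regular Scales

Fix $E\in\Sigma$ and let $r_j=2^{-j}$. Abbreviate
$$L_j=L(E+ir_j),\qquad P_j=P(E+ir_j),\qquad\mu_j=\mu(B(E,r_j)).$$
Let $n_j$ be the least $n$ with $T_nP_j\ge C_0$. This is the renormalization level that resolves the energy scale $r_j$. Lemma 3(a) and (2) give, for $n\ge n_j$ and all $z$,
$$\log(1+|a_n(z)|)+\log(1+|b_n(z)|)\le C\max(1,|z-E|/r_j)\,T_nL_j.\tag{10}$$

Define
$$h_j(p)=\log\max_{|z-E|\le2^pr_j}\|\mathbf e_{n_j}(z)\|.$$
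Given constants $\kappa=(\kappa_0,\kappa_1,\dots)$, call $j$ *regular for $E$* if
$$L_j\le\kappa_0\mu_j\qquad\text{and}\qquad h_j(p)-h_j(0)\le\kappa_p\ \text{ for all }p\ge1.$$

A power-law bound at one scale forces many regular scales. For $\alpha\in(0,1)$, consider the compact set
$$\Sigma_N=\{E\in\Sigma:L(E+i2^{-N})\le2^{-\alpha N}\}.$$

**Lemma 6.** *There are $\kappa$ and $c_1>0$, depending on $\alpha$, such that for large $N$ every $E\in\Sigma_N$ has at least $c_1N$ regular indices $j\le N$.*

Each regular scale carries a definite amount of $\nu$. Write
$$Q_\eta(E,r)=\{z:|z-E|\le r/\eta,\ y\ge\eta r\}.$$

**Proposition 7.** *Given $\kappa$, there is $\eta\in(0,1)$ such that $\nu(Q_\eta(E,r_j))\ge\eta$ whenever $j$ is regular for $E$ and $r_j\le\eta$.*

The proofs are in Appendices C and D. Proposition 7 is the step that separates the Tribonacci chain from the Fibonacci chain.

## V. Multifractality

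### A. The Main Result

Partition the real line into intervals $I$ of length $l$. The multifractal dimensions of the spectrum [16], as used in Ref. [6], are
$$D_q=\lim_{l\downarrow0}\frac{\log\sum_I\mu(I)^q}{(q-1)\log l}.$$
The averaged return probability is
$$\mathcal C(\tau)=\int_X dw\,\frac1\tau\int_0^\infty e^{-\tau'/\tau}\,\big|\langle0|e^{-i\tau'H_w}|0\rangle\big|^2d\tau'.$$

**Theorem.** *For the HTC and the OTC with any non-constant parameters, the following hold.*

1. *For $\mu$-almost every $E$,*
$$\liminf_{r\downarrow0}\frac{\log\mu(B(E,r))}{\log r}=0.$$
*Hence $\mu$ is carried by a set of Hausdorff dimension zero. For almost every $w$, this set carries all spectral measures of $H_w$.*
2. *For every $q>1$, the limit $D_q$ exists and equals $0$.*
3. *For $\mu$-almost every $E$, no $w\in X$ and $\gamma>0$ satisfy $\|A(w_0\cdots w_{\ell-1})\|=O(\ell^\gamma)$ at energy $E$.*
4. *$\mathcal C(\tau)=\tau^{-o(1)}$ as $\tau\to\infty$.*

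All four statements follow from one estimate.

**Proposition 8.** *For each $\alpha\in(0,1)$ there is $\varepsilon>0$ such that, for every real $z_0\notin\Sigma$, we have $\omega(z_0,\Sigma_N)\le1-\varepsilon$ for all sufficiently large $N$.*

The idea is that curvature adds an amount of order $N$ to the boundary average of $U$. At regular scales $U$ is essentially bounded, so a definite part of the boundary must lie away from $\Sigma_N$.

### B. Proof of Proposition 8

Take $\kappa,c_1,\eta$ from Section IV. The constants $C,c$ may now depend on $\alpha$, but not on $z_0$ or $N$. Constants $C'$ may also depend on $z_0$. Suppose that $N$ is large and $\omega(z_0,\Sigma_N)>1-\varepsilon$, where $\varepsilon\le c_0/4$.

**The domain.** To each $E\in\Sigma_N$ attach the radius $r_j$ of its largest regular index $j\le N$. This radius lies between $2^{-N}$ and $2^{1-c_1N}$. Using these radii, cover $\Sigma_N$ by finitely many intervals $I_i=(E_i-\rho_i,E_i+\rho_i)$, with no point in more than two.

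Let $B_i$ be the closed disk with center $E_i$ and radius $2\rho_i$, and put $\delta=2^{-5N}$. Fix $R_*$ so large that the circle $|z|=R_*$ has harmonic measure at most $1/4$ at $z_0$ in $B(0,R_*)\setminus\Sigma$. Set
$$\mathcal D=B(0,R_*)\setminus\Big(\bigcup_iB_i\cup\{d\le\delta\}\Big).$$

Let $\sigma$ be the harmonic measure of $\mathcal D$ at $z_0$. Let $G$ be the Green function with pole $z_0$, extended by zero. Away from $z_0$, the function $G$ is subharmonic with Riesz measure $\sigma$, and it is even in $y$. The Poisson–Jensen formula reads
$$U(z_0)+\int G\,d\nu=\int U\,d\sigma.\tag{11}$$

Split $\partial\mathcal D$ into the part $\Gamma_1$ on the circles $\partial B_i$, the remaining part $\Gamma_2$ on $\{d=\delta\}$, and the outer circle. Points of $\Gamma_2$ are at distance at least $2^{-N}>2\delta^{1/4}$ from $\Sigma_N$. By Lemma 5(c), $1-\omega(\cdot,\Sigma_N)\ge c_0$ on $\Gamma_2$. Since this function is harmonic and nonnegative,
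$$\sigma(\Gamma_2)\le\varepsilon/c_0,\qquad\sigma(\Gamma_1)\ge1/2.\tag{12}$$

**Mass near the real axis.** Let $d_0=\min(d(z_0),1)$. The maximum principle gives $G\le C'L$ on $\{d\le d_0/2\}$. By (2) and regularity, $G\le C'\mu(I_i)$ on $B(E_i,4\rho_i)$. Since $G$ vanishes on $B_i$,
$$G(z)\le C'\mu(I_i)\log\frac{|z-E_i|}{2\rho_i}\qquad(2\rho_i\le|z-E_i|\le4\rho_i).$$
Jensen's formula bounds $\sigma(B(z,r))$ by $C\sup_{B(z,2r)}G$. Using the last display for $r\le\rho_i$, and (2) for larger $r$, we obtain
$$\sigma\big(B(E_i\pm2\rho_i,r)\big)\le C'\mu(I_i)\,r/\rho_i\qquad(r\le d_0/10).\tag{13}$$

**Upper bound.** By Lemma 5(b), $U\le CN$ on $\Gamma_1\cup\Gamma_2$. On the part of $\partial B_i$ with $|y|\ge N^{-1/4}\rho_i$, regularity and (9) give $U\le CN^{1/2}$. The rest of $\Gamma_1$ has $\sigma$-measure at most $C'N^{-1/4}$, by (13) and $\sum_i\mu(I_i)\le2$. On the outer circle, $U\le C'$. Therefore
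$$\int U\,d\sigma\le C\varepsilon N+C'N^{3/4}.\tag{14}$$

**Lower bound.** Put $\theta=N^{-1/2}$, and consider only indices $j\le N$ with $r_j\le\eta d_0/100$. Call a pair $(E,j)$ *free* if $E\in\Sigma_N$, $j$ is regular for $E$, and no disk $B_k$ with $\rho_k>\theta r_j$ meets $B(E,4r_j/\eta)$.

For a free pair, $G$ is harmonic on $B(E,4r_j/\eta)\cap\{|y|>2\theta r_j\}$. Consider the area mean of $G$ over $B(E,2r_j)$.

- By Jensen's formula, this mean is at least $c\,\sigma(B(E,r_j))$.
- The strip $|y|\le2\theta r_j$ contributes at most $C'\theta\mu_j$, because $G\le C'L$.
- The remainder contributes at most $CG(E+ir_j)$. Indeed, the Poisson representation bounds the integral of a positive harmonic function over a smaller concentric half-disk by its value at an interior point.

Harnack's inequality now gives
$$G\ge c\,\sigma(B(E,r_j))-C'\theta\mu_j\qquad\text{on }Q_\eta(E,r_j).$$

For each $j$, choose a maximal $r_j/2$-separated set of energies $E$ for which $(E,j)$ is free. Let $Y_j$ be the union of the corresponding disks $B(E,r_j)$. For fixed $j$, these disks have bounded overlap. The boxes $Q_\eta(E,r_j)$ have bounded overlap even as $j$ varies. Proposition 7 yields
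$$\int G\,d\nu\ge c\sum_j\sigma(Y_j)-C'\theta N.\tag{15}$$

Let $z\in\Gamma_1$ lie on $\partial B_i$. At least $c_1N-C'$ of our indices are regular for $E_i$ and satisfy $r_j\ge4\rho_i$. For each of them, $|z-E_i|\le r_j/2$. If $(E_i,j)$ is free, then $z\in Y_j$.

Otherwise $z$ is within $5r_j/\eta$ of a disk $B_k$ with $\rho_k>\theta r_j$. Since $z$ is not interior to $B_k$ and $|y|\le r_j/2$, it lies within $7r_j/\eta$ of one of the points $E_k\pm2\rho_k$. By (13), the $\sigma$-integral of the number of such exceptional indices is at most
$$C'\sum_k\mu(I_k)\sum_{j:\,r_j<\rho_k/\theta}\frac{r_j}{\rho_k}\le\frac{C'}\theta.$$
Together with (12) and (15), this gives
$$\int G\,d\nu\ge cN-C'N^{1/2}.$$

Comparing with (11) and (14), we find $cN\le C\varepsilon N+C'N^{3/4}$. Choose $\varepsilon<c/(2C)$, which is independent of $z_0$. The inequality then fails for all large $N$. ∎

### C. Proof of the Theorem

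Fix $\alpha\in(0,1)$, and call $E\in\Sigma$ *light at scale $r$* if $\mu(B(E,r))<r^\alpha$. Choose $N$ with $2^{-N}\le r^2<2^{1-N}$. A light energy has $P_N\le r^\alpha+r^2$, so Lemma 5(a) gives $L_N\le2^{-\alpha N/3}$ for small $r$. Proposition 8, with exponent $\alpha/3$, shows that
$$\omega(z_0,\{E\text{ light at scale }r\})\le1-\varepsilon\tag{16}$$
for each real $z_0\notin\Sigma$ and all small $r$.

*Statement 1.* Let $Y$ be the set of energies that are light at all scales below some fixed $r_0$. By (16), $\omega(\cdot,Y)\le1-\varepsilon$ on $\mathbb R\setminus\Sigma$. By (F1) and the Poisson formula in each half-plane, the same bound holds on all of $\Omega$.

The harmonic measure of a set either vanishes identically or has supremum one. Hence $\mu(Y)=0$. Letting $r_0$ and $\alpha$ tend to zero along sequences proves the formula for the lower local dimension.

The set where this local dimension vanishes has Hausdorff dimension zero, by the Vitali covering lemma. Since $\mu=\int\mu_w\,dw$, for almost every $w$ this set carries the spectral measures of all sites.

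*Statements 2 and 4.* By (16), for every small $r$ some interval $I$ of length $2r$ has $\mu(I)\ge r^\alpha$. At scale $l=r$, the partition sum therefore lies between $(r^\alpha/3)^q$ and $1$. As $\alpha$ is arbitrary, $D_q=0$ for $q>1$.

Taking $2r=1/\tau$ and using the Cauchy–Schwarz inequality, we also get
$$\mathcal C(\tau)=\int dw\iint\frac{d\mu_w(E)\,d\mu_w(E')}{1+\tau^2(E-E')^2}\ge\tfrac12\mu(I)^2\ge c\,\tau^{-2\alpha}.$$

*Statement 3.* Under the stated power-law bound, all transfer matrices within the first $\ell$ letters have norm at most $C\ell^{2\gamma}$. Apply estimate (B1) of Appendix B with $y=\ell^{-2\gamma-1}$. It gives $L(E+iy)\le C\ell^{-1}\log\ell$ for every large $\ell$. By (1), $E$ has positive lower local dimension. Statement 1 excludes this for $\mu$-almost every $E$. ∎

## VI. Conclusion

We have shown that any nonzero Tribonacci modulation makes the density of states zero-dimensional. The hopping and on-site chains share this property. It distinguishes them from the Fibonacci chain, as do the failure of power-law bounds and the vanishing of $D_q$ for $q>1$.

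The proof uses compactness and gives no rate, so it does not say at which length the positive dimensions seen numerically begin to fall. It also leaves open the dimensions $D_q$ for $q\le1$, the dimension of $\Sigma$ as a set, and the averaged eigenstate dimensions computed in Ref. [6]. The involutions of Section III have direct analogs for the $k$-bonacci chains, where the main task would be to extend Proposition 7.

## Appendix A: Traces and Escaping Energies

### 1. Proof of Lemma 2

The zeros of the trace of a word are the eigenvalues of the corresponding ring with Bloch phase $\pi/2$. Opening a ring or joining two chains is a perturbation of rank at most two. The zero counting functions are therefore additive under concatenation, up to a bounded error.

Let $\xi(x)$ be the number of zeros of $f$ below $x$, minus $T\mu((-\infty,x])$. For $f=a_n$, these differences satisfy the Tribonacci recursion up to a bounded error, and they are $o(T_n)$. Lemma 1 bounds them uniformly in $x$ and $n$. Additivity gives the same bound for $b_n$.

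Lemma 1 also bounds the difference between $T\langle\log t\rangle$ and the sum of $\log t$ over the word. Integration by parts gives
$$\log f(z)-T\Big(\int\log(z-E')\,d\mu(E')-\langle\log t\rangle\Big)=\text{const}+\int\frac{\xi(x)\,dx}{z-x}.$$
The constant is bounded, and $\xi$ is supported in a fixed interval. This proves both inequalities and shows that the imaginary part is bounded. Finally, $f/\lambda=1+\lambda^{-2}$ has argument in $(-\pi/2,\pi/2)$. ∎

### 2. Proof of Lemma 3

Here $u\approx v$ means $u/v=1+O(2^{m-n}/K)$.

*(a)* Suppose that (7) holds at level $n$. Then (3) gives
$$2|a_n|<(K-1)|a_n|\le|b_{n+1}|\le|a_n|(|a_{n-1}|+1)<|a_n|(|b_n|-1)\le|a_{n+1}|.$$
So (7) holds strictly at level $n+1$, and $|a_{n-1}|\ge2^{n-m}K$ for $n\ge m$. Moreover,
$$a_{n+1}\approx a_nb_n,\qquad b_{n+1}\approx a_na_{n-1},\tag{A1}$$
with relative errors at most $1/|a_{n-1}|$. For $n\ge m+2$ it follows that
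$$a_n\approx a_{n-1}a_{n-2}a_{n-3}\approx b_na_{n-3},\qquad a_{n+1}a_{n-3}\approx a_n^2.\tag{A2}$$
Apply Lemma 1 to $\log|a_n|$. Its initial terms are at least $\log K$, and its errors are $O(1/K)$. This proves (a).

*(b)* Put $p_n=|a_{n-1}/a_{n-3}|^{1/2}$, so that $|\Psi_n|^{1/2}=|e_n|/p_n$. By (A2), $p_{n+1}\approx|a_{n-3}|p_n$. Consequently
$$|a_n|p_n\approx|b_n|p_{n+1}\approx|a_{n-1}|p_{n+2}\approx p_{n+3}\quad(n\ge m+2),\qquad p_n\approx|a_{n-4}|p_{n-1}\quad(n\ge m+3).\tag{A3}$$

Eliminating $e_{n-1}$ between (3) and (4) gives
$$a_ne_n=b_ne_{n+1}+a_{n-1}e_{n+2}+2e_{n+3}.$$
Let $\Psi_n^*=\max(|\Psi_n|,|\Psi_{n+1}|,|\Psi_{n+2}|)$. The last identity at index $n-1$, together with (A3), shows that $|\Psi_{n-1}|\le C\Psi_n^*$ for $n\ge m+3$. Next,
$$\Psi_{n+3}=(e_n-e_{n-1}/a_n)^2\,\frac{a_n^3}{a_{n+2}},\qquad\frac{a_n^3}{a_{n+2}}\approx\frac{a_{n-3}}{a_{n-1}},\qquad\frac{|e_{n-1}|}{|a_n|p_n}\approx\frac{|\Psi_{n-1}|^{1/2}}{|a_na_{n-4}|}.\tag{A4}$$
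Hence $|\Psi_{n+3}-\Psi_n|\le C2^{m-n}\Psi_n^*/K$. For large $K$, all $\Psi_n^*$ stay within a factor two of $\Psi_{m+3}^*$, and the limits exist with the stated error.

If $\Psi_{m+3}^*=0$, then four consecutive $e_n$ vanish, so all of them do. Finally, divide (4) by $|a_n|p_n$ and pass to the limit. This gives
$$|\Psi^{(j)}|^{1/2}\le|\Psi^{(j+1)}|^{1/2}+|\Psi^{(j+2)}|^{1/2},$$
so a single limit cannot be the only nonzero one.

*(c)* By (A1) and (A2), $s_n^2\approx\Psi_{n+2}/\Psi_n$. These relations also give the sizes of the neglected terms in (3):
$$a_{n-3}/a_{n+1}\approx b_n^{-2},\qquad b_{n-1}/b_{n+1}\approx a_{n-1}^{-2}.$$
Using these and (A4), each of the following holds with relative error $O(|a_{n-1}|^{-2})$:
$$e_{n+3}=a_ne_n,\quad e_{n+5}=a_{n+2}e_{n+2},\quad a_{n+2}=a_{n+1}b_{n+1},\quad b_{n+2}=a_{n+1}a_n,\quad b_{n+1}=a_na_{n-1}.$$
Therefore
$$\frac{s_{n+3}}{s_n}=\frac{a_{n-1}b_{n-1}}{a_n}\big(1+O(|a_{n-1}|^{-2})\big)=1+\frac{a_{n-4}}{a_n}+O(|a_{n-1}|^{-2})=1+\frac{1+o(1)}{\lambda_n^2}.$$
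The last step uses $a_{n-4}/a_n\approx b_{n-1}^{-2}$ and $b_{n-1}/a_{n-1}\to0$.

The corrections decay superexponentially. Thus $s_n$ converges, and $s=s_n\big(1+(1+o(1))\lambda_n^{-2}\big)$. Substituting into $e_{n+2}=s_n\lambda_n(1+\lambda_n^{-2})e_n$ proves (8). ∎

### 3. Proof of Lemma 4

Take $z\in\mathbb H$ and write $f=a_nb_n=a_{n+1}+a_{n-3}$. Differentiation gives
$$a_{n+1}\Big(\frac{a_{n+1}'}{a_{n+1}}-\frac{f'}f\Big)=a_{n-3}\Big(\frac{f'}f-\frac{a_{n-3}'}{a_{n-3}}\Big).$$
By Lemma 2, the first bracket is $O(1/y)$ and the second is $(T_{n+1}-T_{n-3})S+O(1/y)$. Hence $|a_{n-3}/a_{n+1}|\le C/(T_nP)$ once $T_nP$ is large. The second recursion in (3) gives the same bound for $|b_{n-1}/b_{n+1}|$.

If $T_mP\ge C_0$, the two relations in (A1) therefore hold with relative error $O(1/C_0)$ for $n\ge m-3$. They show that $a_{n-1}^2$ is comparable to $b_{n+1}/b_{n-1}$ for $n\ge m-2$, so $|a_{m-3}|,|a_{m-2}|,|a_{m-1}|$ are large. The inequalities (7) follow. The lower half-plane is symmetric.

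For the second claim, note that $W_nW_n$ is a factor of the Tribonacci word, since $00$ is. Take a Bloch wave of period $W_n$ and cut it off with a suitably centered tent function on $T_n$ sites. This shows that each zero of $a_n$ is within $C/T_n$ of $\Sigma$.

It follows that $T_n^{-1}\log|a_n|\to L>0$ locally uniformly on $\Omega$. Since $b_n=(a_{n+1}+a_{n-3})/a_n$, the inequalities (7) hold locally uniformly for large $m$. ∎

## Appendix B: Proof of Lemma 5

Suppose that all transfer matrices inside a factor of length $\ell$ have norm at most $\mathcal K$ at a real energy $E$. Expanding in $y$ bounds the same matrices at $E+iy$ by $\mathcal K\exp(C\mathcal K\ell y)$. By linear recurrence, the factor contains some $W_n$ with $T_n\ge c\ell$. Lemma 2 then gives
$$L(E+iy)\le\frac C\ell\big(\log\mathcal K+\log(2+1/y)\big)\qquad\text{if }\mathcal K\ell y\le C.\tag{B1}$$

*(a)* It suffices to treat small $r$. Put $P=P(E+ir)$, which is at least $cr^2$. By (F3), after a shift there is a solution $\psi$ with $\sup|\psi|=1$ and $|\psi(0)|\ge1/2$. Let $\mathbf v_n=(\psi(n),t_{w_{n-1}}\psi(n-1))$.

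Suppose that $\|\mathbf v_n\|<r$ somewhere in $[-\ell,-1]$ and also somewhere in $[1,\ell]$. Truncating $\psi$ at these two places gives a vector $\phi$ on at most $2\ell$ sites with $\|(H_w-E)\phi\|\le Cr\|\phi\|$. By linear recurrence, well-separated copies of $\phi$ occur with density at least $c/\ell$. The min-max principle gives $\mu([E-Cr,E+Cr])\ge c/\ell$, and so $P\ge c_2/\ell$ for some $c_2>0$.

Choose $\ell=\lfloor c_2/(2P)\rfloor$, which rules this out. Then $r\le\|\mathbf v_n\|\le C$ on $\ell$ consecutive sites. In orthonormal frames aligned with $\mathbf v_n$, the one-step matrices are triangular with bounded entries. Multiplying them bounds all transfer matrices on this stretch by $C\ell/r^2\le Cr^{-4}$.

Estimate (B1) now gives $L(E+ir^6)\le CP\log(1/r)$. Finally,
$$L(E+ir)-L(E+ir^6)=\int_{r^6}^rP(E+iy)\,\frac{dy}y\le5P\log(1/r).$$

*(b)* By (a) and (9), $U^+\le C(\delta/y)^2\log(1/\delta)$ on $B(z,\delta/2)$. A nonnegative subharmonic function $u$ satisfies the Hardy–Littlewood inequality [17]
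$$u(z)^{1/4}\le Cr^{-2}\int_{B(z,r)}u^{1/4}\,dA.$$
To check this, maximize $(r-|\zeta-z|)^8u(\zeta)$. Then apply the mean value inequality at the maximizer, on the disk that reaches halfway to the boundary. Since $|y|^{-1/2}$ is locally integrable, (b) follows with $u=U^+$.

*(c)* Let $E\in\Sigma$ be nearest to $z$, and put $P=P(E+i\delta)$. Harnack's inequality gives $L(E+i\delta)\ge c\delta$, so (a) gives $P\ge c\delta/\log(1/\delta)$. Define
$$k(x)=\frac{\delta^2}{(x-E)^2+\delta^2},\qquad d\tilde\mu=k\,1_{B(E,\delta^{1/3})}\,d\mu.$$
The mass of $\tilde\mu$ lies between $P-\delta^{4/3}\ge P/2$ and $P$.

For real $x$, (F2) and Harnack's inequality give
$$\int\log^+\frac\delta{|x-E'|}\,d\mu(E')\le L(x+i\delta)\le\frac{2L(E+i\delta)}{k(x)}.$$
Also $k(E')\le3k(x)$ when $|x-E'|\le\delta$. Together with (a), this shows that
$$\int\log^+\frac1{|x-E'|}\,d\tilde\mu(E')\le CP\log(1/\delta).$$

The Green potential of $\tilde\mu$ in the disk $B(E,\delta^{1/4})$ is therefore at most $CP\log(1/\delta)$ everywhere. At $z$ it is at least $cP\log(1/\delta)$, since $\tilde\mu$ lives within $2\delta^{1/3}$ of $z$. It vanishes on the boundary circle and is harmonic off $\Sigma$. The maximum principle gives (c). ∎

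## Appendix C: Proof of Lemma 6

**The first condition.** We have $L_0\ge c$, $L_{j+1}\ge L_j/2$ and $L_N\le2^{-\alpha N}$. Hence $L_{j+1}\le2^{-\alpha/2}L_j$ for at least $\alpha N/2-C$ indices $j<N$. Since $L_j-L_{j+1}\le P_j$, these indices satisfy $P_j\ge c_\alpha L_j$.

For $p\le j$, the energies with $|E'-E|\ge2^pr_j$ contribute at most $2\cdot4^{-p}P_{j-p}\le2^{1-p}L_j$ to $P_j$. Fix $p$ with $2^{1-p}\le c_\alpha/2$. Then
$$\mu_{j-p}\ge\tfrac12c_\alpha L_j\ge2^{-p-1}c_\alpha L_{j-p}.$$
So, for a suitable $\kappa_0$ and large $N$, at least $\alpha N/3$ indices satisfy the first condition of regularity.

**The second condition.** Consider
$$\Xi_N=\sum_{j<N}\ \sum_{n_j\le n<n_{j+1}}T_nL_j.$$
We have $L_j\le L_N+\sum_{i=j}^{N-1}P_i$. We also have $\sum_{n<n_{i+1}}T_n\le C/P_{i+1}\le C/P_i$. Exchanging the sums and using Lemma 5(a), we get
$$\Xi_N\le CL_N/P_N+CN\le CN.$$

Apply (6) and (10) at $z=E$. Since $n_0$ is bounded and $\mathbf e_{n_0}$ has no zeros, this gives $h_j(0)\ge-CN$ for all $j\le N$.

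The quantities $h_{j+p}(p)$ and $h_j(0)$ refer to the same disk. So (6) and (10) also give
$$h_{j+p}(p)\le h_j(0)+C2^p(\Xi_{j+p}-\Xi_j).$$
Sum over $j\le N-p$. The terms $h_j(0)$ telescope. The terms with $j<p$ are bounded by constants depending only on $p$. We obtain
$$\sum_{j\le N}\big(h_j(p)-h_j(0)\big)\le C_pN$$
for all $N\ge1$ and $E\in\Sigma$, and every summand is nonnegative.

Choose the $\kappa_p$ so that $\sum_{p\ge1}C_p/\kappa_p\le\alpha/6$. Then at most $\alpha N/6$ indices violate the second condition. The lemma holds with $c_1=\alpha/6$. ∎

## Appendix D: Proof of Proposition 7

Suppose that the statement fails. Then there are energies $E_i$ and regular indices $j_i$, with radii $\rho_i=r_{j_i}\le1/i$, such that
$$\nu\big(Q_{1/i}(E_i,\rho_i)\big)<1/i.$$
We pass to a limit at these scales and show that it cannot exist.

### 1. The limiting orbit

The levels $m_i=n_{j_i}$ tend to infinity, and we may assume that their residue modulo $3$ is fixed. Use the coordinate $\zeta=(z-E_i)/\rho_i$, with real and imaginary parts again written $x,y$. Regularity and (1) show that $T_{m_i}L_{j_i}$ is bounded.

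By (2), (6), (10) and the second condition of regularity, a subsequence has the limits
$$\hat a_k=\lim a_{m_i+k},\qquad\hat b_k=\lim b_{m_i+k},\qquad\hat e_k=\lim e^{-h_{j_i}(0)}e_{m_i+k},\qquad\hat L=\lim T_{m_i}L.$$
They have the following properties.

- The first three limits are locally uniform on $\mathbb C$. They are entire, real on $\mathbb R$, and satisfy (3) and (4) for $k\ge3$. On each disk they are bounded by $e^{C\beta^k}$. The normalization ensures that the $\hat e_k$ do not all vanish identically.
- The function $\hat L$ is a limit in $L^1_{\rm loc}(\mathbb C)$, and locally uniformly off $\mathbb R$. It is nonnegative, subharmonic, even in $y$, and harmonic in $\mathbb H$. Its derivative $\partial_y\hat L$ is nonnegative and harmonic in $\mathbb H$, and is at least $C_0$ at $\zeta=i$. Hence $\partial_y\hat L>0$ throughout $\mathbb H$.
- By Lemma 4, a point $\zeta\in\mathbb H$ escapes at level $k\ge3$ whenever $\beta^ky\,\partial_y\hat L(\zeta)>C_0$. Lemma 3(a) passes to the limit and shows that the rate is $\hat L(\zeta)$.

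### 2. Zero curvature forces a constant ratio

The error bound in Lemma 3(b) is uniform in $i$. So the normalized vectors $\Psi$ converge locally uniformly on $\mathbb H$ to the vector $\hat\Psi$ of the limiting orbit, and $\hat\Psi\not\equiv0$.

Our assumption on $\nu$ makes $\log\|\hat\Psi\|$ harmonic on $\mathbb H$. Thus $\hat\Psi$ has no zeros, and its direction is constant, since the Laplacian of $\log\|\hat\Psi\|$ is the pullback of the Fubini–Study form.

At least two components are nonzero, so $\hat\Psi^{(j)}\hat\Psi^{(j+2)}\ne0$ for some $j$. The limit $s$ of Lemma 3(c) is locally uniform and has constant square. It is therefore a nonzero constant on $\mathbb H$.

For large $n\equiv j$, let $\lambda_n$ be the larger root associated with $\hat b_{n-1}$ on $\mathbb H$, and set
$$Z_n=s\lambda_n+\bar s\lambda_n^{-1}.$$

### 3. The function $Z_n$ is entire

We claim that $Z_n$ extends to an entire function that is real on $\mathbb R$ and bounded by $e^{C\beta^n}$ on each disk. If $s$ is real, then $Z_n=s\hat b_{n-1}$ and the claim is clear. Suppose that $s$ is not real.

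*No real point escapes.* Otherwise a disk around that point would escape, by Lemma 3(a). The identity $\hat\Psi^{(j+2)}=s^2\hat\Psi^{(j)}$ would extend to this disk. At a real point where $\hat\Psi^{(j)}\ne0$, the real numbers $s_n$ would then converge to $\pm s$, which is impossible.

*The function $\hat L$ is linear on $\mathbb H$.* Define
$$\varphi_k=g_{\hat a_k}-\beta^k\hat L,\qquad\tilde\varphi_k=g_{\hat b_k}-(\beta^{k-1}+\beta^{k-2})\hat L\qquad(k\ge2).$$
These functions are harmonic on $\mathbb H$. They have uniformly bounded conjugates by Lemma 2, and uniformly bounded values at $\zeta=i$ by Lemma 3(a). Hence they are Poisson integrals of boundary functions that are uniformly bounded in $L^2(dx/(1+x^2))$.

It follows that $\beta^{-k}\varphi_k(x)\to0$ and $\beta^{-k}\tilde\varphi_k(x)\to0$ for almost every real $x$. If $\hat L(x+i0)>0$ at such a point, then
$$\log|\hat a_k(x)|\sim\beta^k\hat L(x+i0),\qquad\log|\hat b_k(x)|\sim(\beta^{k-1}+\beta^{k-2})\hat L(x+i0),$$
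and $x$ escapes. Therefore $\hat L(x+i0)=0$ almost everywhere.

Since $\hat L$ decreases monotonically to its boundary values, its Herglotz representation has no boundary part. So $\hat L=c_3y$ on $\mathbb H$ for some $c_3>0$. The boundary values of $\varphi_k$ and $\tilde\varphi_k$ are now nonnegative, and hence so are the functions themselves.

*The multipliers are exponentials.* For large $y$, the point $iy$ escapes at level $3$. Since $\varphi_2\ge0$, we have $|\hat a_2(iy)|\ge ce^{cy}$. By (A1), uniformly in $k\ge4$,
$$\varphi_{k+1}=\varphi_k+\varphi_{k-1}+\varphi_{k-2}+O(e^{-cy}),\qquad\tilde\varphi_k=\varphi_{k-1}+\varphi_{k-2}+O(e^{-cy})$$
at this point.

The sequence $\varphi_k(iy)$ is nonnegative and $o(\beta^k)$. Lemma 1 gives $\varphi_k(iy)=O(e^{-cy})$, and thus $\tilde\varphi_k(iy)=O(e^{-cy})$. But Harnack's inequality gives $\tilde\varphi_k(iy)\ge\tilde\varphi_k(i)/y$. Hence $\tilde\varphi_k\equiv0$.

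Consequently $\lambda_n$ is a unimodular constant times $\exp[-ic_3(\beta^{n-2}+\beta^{n-3})\zeta]$. Then $Z_n$ is a real multiple of a shifted cosine, which proves the claim.

### 4. The contradiction

Consider the entire functions
$$F_n=\hat e_{n+2}-Z_n\hat e_n\qquad(n\equiv j).$$
They are real on $\mathbb R$ and bounded by $e^{C\beta^n}$ on each disk. By (8), at every point of $\mathbb H$,
$$F_n=-(\bar s+o(1))\,\hat e_n/\lambda_n.$$
Lemma 3 gives
$$\log|\hat e_n|=\tfrac12(\beta^{n-1}-\beta^{n-3})\hat L+O(1),\qquad\log|\lambda_n|=(\beta^{n-2}+\beta^{n-3})\hat L+O(1).$$
By reflection, at every non-real point,
$$\beta^{-n}\log|F_n|\longrightarrow-\gamma\hat L,\qquad\gamma=\tfrac12\big(\beta^{-2}+2\beta^{-3}-\beta^{-4}\big)>0.$$

Apply the mean value inequality to $\log|F_n|$ on any circle centered at $\zeta=i$. The functions $\beta^{-n}\log|F_n|$ are uniformly bounded above there, so the reverse Fatou lemma applies. It shows that the mean of $\hat L$ over the circle is at most $\hat L(i)$.

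However, $\hat L$ is a nonnegative, nonconstant subharmonic function on $\mathbb C$, so its circular means tend to infinity with the radius. This contradiction proves the proposition. ∎
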